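\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lin}{lin}

\title[Constant or pinched anisotropic curvatures]
{Complete hypersurfaces with constant or pinched anisotropic curvatures in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete Euclidean hypersurfaces of nonnegative Ricci curvature on which an anisotropic higher order mean curvature, or a quotient of two of them, is a nonzero constant. They are the Wulff shape and the cylinders over its projections. This extends theorems of Klotz--Osserman, Cheng--Yau and Hartman to all smooth elliptic anisotropies in all dimensions. The classification follows from a sharp gap theorem, which needs no regularity: if $\sigma_r/\sigma_s$ varies on a convex hypersurface of $\R^{n+1}$ by a factor less than $(n-s)/(n-r)$, then the hypersurface is closed or is a cylinder over a closed one, and its compact factor has uniformly bounded diameter.
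\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $W\subset\R^{n+1}$ be a convex body with smooth, positively curved boundary and with the origin in its interior, and let $F:\Sp^n\to\R^+$ be its support function. We do not assume that $W$ is symmetric. The operator $A_F=D^2F+FI$ is positive definite, and
\[
\phi:\Sp^n\to\partial W,\qquad \phi(u)=DF_u+F(u)u,
\]
is the inverse of the Gauss map of $\partial W$. One calls $\partial W$ the \emph{Wulff shape} of the energy $\int F(\nu)\,dA$.

For a smooth connected hypersurface $x:M^n\to\R^{n+1}$ with unit normal $\nu$, put
\[
S_F=d(\phi\circ\nu)=A_F\circ d\nu .
\]
Our sign is chosen so that $S_F=I$ on $\partial W$ with the outer normal. The eigenvalues $\lambda_1,\dots,\lambda_n$ of $S_F$ are real and are called the \emph{anisotropic principal curvatures}. We write $\sigma_j$ for their $j$-th elementary symmetric function, with $\sigma_0=1$. Up to normalization, $\sigma_j$ is the \emph{$j$-th anisotropic mean curvature}.

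By a \emph{Wulff cylinder} we mean a translate of
\[
\partial(\tau W+L),\qquad \tau\neq0,
\]
where $L$ is a linear subspace of dimension less than $n$, called its axis. The case $L=\{0\}$ gives the Wulff shape. With the appropriate normal, the anisotropic principal curvatures are $1/\tau$ and $0$, the latter with multiplicity $\dim L$. Ge and Ma \cite{GM} showed that a complete hypersurface on which all the $\lambda_i$ are constant is a Wulff cylinder or a hyperplane.

When $F\equiv1$, one constant curvature function and a sign condition are enough to single out the cylinders. Klotz and Osserman \cite{KO} proved that a complete surface of nonzero constant mean curvature whose Gauss curvature does not change sign is a sphere or a circular cylinder. For complete hypersurfaces of nonnegative sectional curvature, the corresponding result is due to Cheng and Yau \cite{CY1,CY2} for $\sigma_1$ and $\sigma_2$, and to Hartman \cite{Ha} for every $\sigma_r$. Smyth and Xavier \cite{SX} treated constant mean curvature with nonpositive Ricci curvature.

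For general $F$ the closed case is well understood. We refer to He and Li \cite{HL} and He, Li, Ma and Ge \cite{HLMG} for smooth hypersurfaces, and to Andrews, Lei, Wei and Xiong \cite{ALWX} and Santilli \cite{San} for convex bodies. In the complete case, G\'alvez, Mira and Tassi \cite[Theorem 3.6]{GMT} proved the anisotropic Klotz--Osserman theorem for surfaces in $\R^3$. As far as we know, the problem has remained open in higher dimensions. We solve it as follows.

\begin{thm}\label{main}
Let $n\ge2$ and $0\le s<r\le n$, and let $x:M^n\to\R^{n+1}$ be a complete hypersurface of nonnegative Ricci curvature. If $\sigma_s$ has no zeros and $\sigma_r/\sigma_s$ is a nonzero constant, then $x(M)$ is a Wulff cylinder whose axis has dimension at most $n-r$.
\end{thm}

The case $s=0$ is that of constant $\sigma_r$. For $r=1$ both signs of curvature can be handled. Note that the operator $\sigma_1S_F-S_F^2$ is the Ricci operator when $F\equiv1$, and has the sign of the Gauss curvature when $n=2$.

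\begin{cor}\label{KOcor}
Let $n\ge2$, and let $x:M^n\to\R^{n+1}$ be complete with $\sigma_1$ a nonzero constant. If the eigenvalues of $\sigma_1S_F-S_F^2$ are all nonnegative on $M$, or all nonpositive on $M$, then $x(M)$ is a Wulff cylinder.
\end{cor}

The splitting in Theorem \ref{main} persists when the curvature is allowed to vary, and we determine by how much it may vary.

\begin{thm}\label{gap}
Let $0\le s<r\le n$, and let $0<a\le b$ satisfy
\begin{equation}\label{threshold}
(n-r)\,b<(n-s)\,a .
\end{equation}
Let $K\subsetneq\R^{n+1}$ be a closed convex set with interior points and smooth boundary, oriented by the outer normal. Suppose that $\sigma_s>0$ and $a\le\sigma_r/\sigma_s\le b$ on $\partial K$. Then $K=L\oplus D$, where $L$ is a linear subspace of dimension at most $n-r$ and $D\subset L^\perp$ is compact. Moreover, $\diam D$ is bounded by a constant depending only on $F$, $a$ and $b$.

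For $r<n$ and every $F$, both conclusions become false if $b/a>(n-s)/(n-r)$.
\end{thm}

For example, a complete convex hypersurface whose anisotropic mean curvature satisfies $\sup\sigma_1<\frac{n}{n-1}\inf\sigma_1$ is closed or is a cylinder. We prove the two conclusions for arbitrary closed convex sets (Theorem \ref{general}). We recall that splitting theorems for convex sets with pinched Euclidean curvature measures were obtained by Kohlmann and by Hug (see \cite{Hug}). We have not been able to compare their constants with ours, and we claim no priority for the case $F\equiv1$, $s=0$.

The proof compares two ways of computing the Steiner polynomial of the cross-section $D$ at infinity. Translating the cap of $K$ in the direction of the anisotropic normal expresses its coefficients as averages of the $\sigma_j$ over the cap. Translating $\partial D$ expresses them as averages over the limit cylinder. The two expressions carry different dimensional factors, and the ratio of these factors is the gap.

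\section{Anisotropic parallel sets}\label{parallel}

In this section we define the curvature measures that we need and derive two sets of identities for them.

The \emph{anisotropic parallel translation} of a hypersurface $x$ is $x_t=x+t\,\phi\circ\nu$. We use the following formulas from \cite[Section 2]{GM}, written with our sign:
\begin{equation}\label{translation}
dx_t=(I+tS_F)\,dx,\qquad \lambda_i(t)=\frac{\lambda_i}{1+t\lambda_i}.
\end{equation}
If $S_F\ge0$ and $t\ge0$, then $x_t$ has the normal $\nu$ and the area element $\sum_jt^j\sigma_j\,dA$. Also, $S_F$ is similar to $A_F^{1/2}\,d\nu\,A_F^{1/2}$. Hence, if the $\lambda_i$ and the Euclidean principal curvatures $\kappa_i$ are both listed in decreasing order, the min-max principle gives
\begin{equation}\label{compare}
\lambda_i=\theta_i\kappa_i,\qquad \alpha\le\theta_i\le\beta,
\end{equation}
where $\alpha,\beta>0$ bound the eigenvalues of $A_F$.

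Now let $K\subset\R^{n+1}$ be any nonempty closed convex set. We write $\lin K$ for the largest linear subspace under which $K$ is invariant, and $N(K)$ for the set of pairs $(x,u)$ such that $x\in K$ and $u$ is an outer unit normal of $K$ at $x$. Convergence of convex sets will mean locally uniform convergence of their distance functions. Every sequence of closed convex sets containing $0$ has a convergent subsequence.

For $t>0$ put $K_t=K+tW$. Each boundary point of $K_t$ lies on a translate of $tW$ contained in $K_t$, so $\partial K_t$ is of class $C^1$. The map
\[
N(K)\to\partial K_t,\qquad (x,u)\mapsto x+t\phi(u),
\]
is a homeomorphism, and $u$ is the normal at the image point. Let $\mu_t(K)$ be the area measure of $\partial K_t$, pulled back to $N(K)$ and regarded as a measure on $\R^{n+1}\times\Sp^n$. The next proposition is a form of the local Steiner formula of \cite{KW,HuL}. We include the short proof.

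\begin{pro}\label{steiner}
There are nonnegative Radon measures $\Theta_0(K),\dots,\Theta_n(K)$, concentrated on $N(K)$, such that
\begin{equation}\label{steinerformula}
\mu_t(K)=\sum_{j=0}^nt^j\,\Theta_j(K)\qquad(t>0).
\end{equation}
If $K$ has interior points and smooth boundary, then $d\Theta_j=\sigma_j\,dA$. If $K_i\to K$, then $\Theta_j(K_i)\to\Theta_j(K)$ against continuous functions of compact support.
\end{pro}

\begin{proof}
The smooth case follows from \eqref{translation}. If $K_i\to K$, then $(K_i)_t\to K_t$. Locally the boundaries of these sets are graphs of convergent convex $C^1$ functions with a $C^1$ limit, and such functions converge in $C^1$. Thus $\mu_t(K_i)\to\mu_t(K)$ for each $t>0$. The coefficients of a polynomial of degree at most $n$ are fixed linear combinations of its values at $1,\dots,n+1$. Approximating $K$ by smooth convex bodies therefore gives \eqref{steinerformula}, with nonnegative coefficients. The same interpolation gives the continuity.
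\end{proof}

Let $U$ be a subspace of dimension $m\ge1$. The orthogonal projection $W_U$ of $W$ to $U$ has support function $F|_U$, so it is a body of the same kind as $W$. The measures of a convex subset of $U$ will be taken in $U$ with respect to $W_U$. For a compact convex set $D\subset U$ we write
\[
\vol_m(D+tW_U)=\sum_{j=0}^m v_j(D)\,t^j .
\]

\begin{lem}\label{cylinder}
Let $K=L\oplus D$, where $L=U^\perp$ and $D\subset U$ is closed and convex. Then $\Theta_j(K)=0$ for $j\ge m$, while for $j<m$ the measure $\Theta_j(K)$ is the product of $\Theta_j(D)$ and Lebesgue measure on $L$. If $D$ is compact, then for $0\le j<m$ we have the Minkowski formulas
\begin{equation}\label{minkowski}
\int F(u)\,d\Theta_j(D)=(j+1)\,v_{j+1}(D),\qquad
\int\langle x,u\rangle\,d\Theta_j(D)=(m-j)\,v_j(D).
\end{equation}
\end{lem}

\begin{proof}
We have $K_t=L\oplus D_t$ with $D_t=D+tW_U$. For fixed $u$, the $L$-component of $t\phi(u)$ only translates $L$, which preserves Lebesgue measure. So $\mu_t(K)$ is the product of $\mu_t(D)$ and Lebesgue measure. To obtain \eqref{minkowski}, compare coefficients in
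\[
\frac{d}{dt}\vol_m(D_t)=\int F(u)\,d\mu_t(D),\qquad
m\vol_m(D_t)=\int\big(\langle x,u\rangle+tF(u)\big)\,d\mu_t(D).\qedhere
\]
\end{proof}

We shall also need the rough size of these quantities. We write $\asymp$ for equality up to bounded positive factors. Let $V_k$ be the $k$-th intrinsic volume, and let $\rho_k(K)$ be the supremum of the radii of the $k$-dimensional round discs in $K$. Thus $\rho_1\ge\rho_2\ge\cdots$. For compact convex $D\subset U$ we have
\begin{equation}\label{john}
V_k(D)\asymp\rho_1(D)\cdots\rho_k(D),\qquad v_j(D)\asymp V_{m-j}(D),
\end{equation}
with constants depending only on $F$. The first relation holds for ellipsoids, and hence in general by John's theorem. The second follows from the monotonicity of mixed volumes. Let $B_T$ denote the closed Euclidean ball of radius $T$ about $0$.

\begin{lem}\label{growth}
Suppose that $0\in K$ and that $K$ contains no line. Then, for all large $T$,
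\[
\Theta_j(K)(B_T\times\Sp^n)\asymp V_{n-j}(K\cap B_T),
\]
with constants independent of $T$.
\end{lem}

\begin{proof}
Put $k=n-j$. By \eqref{compare} and approximation, the left side is comparable with Federer's Euclidean curvature measure $\Phi_k(K,B_T)$. For $N\ge1$ we have $K\cap B_{NT}\subset N(K\cap B_T)$, so
\begin{equation}\label{doubling}
V_k(K\cap B_{NT})\le N^kV_k(K\cap B_T).
\end{equation}
Curvature measures are local, so $\Phi_k(K,B_T)\le V_k(K\cap B_{2T})$. This gives the upper bound.

For the lower bound we use the Crofton formulas \cite[Section 4.4]{Sch}: for a suitably normalized invariant measure on the affine subspaces $P$ of codimension $k$,
\[
\Phi_k(K,B_T)=\int\Phi_0(K\cap P,B_T)\,dP,\qquad
V_k(K\cap B_T)=\int_{P\cap K\cap B_T\neq\emptyset}dP .
\]
Here $\Phi_0(K\cap P,B_T)$ is the normalized measure of the set of those $u\in\Sp^n$ that are outer normals of $K\cap P$ at some point of $B_T$.

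Since $K$ contains no line, its recession cone is pointed. Hence there are a spherical cap $C$ and numbers $A,\varepsilon>0$ such that $\langle x,u\rangle\le A-\varepsilon|x|$ for all $x\in K$ and $u\in C$. Suppose that $P$ meets $K\cap B_T$, with $T\ge1$. For each $u\in C$, the function $\langle\cdot,u\rangle$ attains on $K\cap P$ a maximum, which is at least $-T$. A maximum point satisfies $|x|\le(A+T)/\varepsilon\le NT$ for a fixed $N\ge1$. Thus $\Phi_0(K\cap P,B_{NT})\ge c$, where $c>0$ is the normalized measure of $C$. Integration gives $\Phi_k(K,B_{NT})\ge cV_k(K\cap B_T)$, and \eqref{doubling} completes the proof.
\end{proof}

Splitting off $\lin K$ by Lemma \ref{cylinder} and applying Lemma \ref{growth} to the other factor, we obtain the following criterion.

\begin{cor}\label{nonzero}
$\Theta_j(K)\ne0$ if and only if $\dim\lin K\le n-j\le\dim K$.
\end{cor}

Suppose now that $K$ is unbounded and contains no line. Choose a unit vector $e$ with $K+\R^+e\subset K$. As $T\to\infty$, the sets $K-Te$ increase and converge to the cylinder
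\[
K^\infty=\overline{K+\R e}.
\]
The part of $N(K)$ where $\langle u,e\rangle<0$ is the \emph{cap} of $K$. The next identity recovers the numbers $v_j$ of the cross-section of $K^\infty$ from the curvature of the cap. For $F\equiv1$, $j=1$ and $L'=\{0\}$, it is the classical flux formula for graphs that become vertical at the boundary (cf.\ \cite{Gi}).

\begin{pro}\label{cap}
Suppose that $K^\infty=\R e\oplus L'\oplus D$ is an orthogonal sum, where $L'$ is a subspace and $D$ is a compact subset of $U=(\R e\oplus L')^\perp$. Let $m=\dim U$, let $x'$ be the $L'$-component of $x$, and let $w(T)$ be the volume of a ball of radius $T$ in $L'$, with $w\equiv1$ if $L'=\{0\}$. Then, for $0\le j\le m$,
\begin{equation}\label{capformula}
v_j(D)=\lim_{T\to\infty}\frac1{w(T)}\int_{\{\langle u,e\rangle<0,\ |x'|\le T\}}|\langle u,e\rangle|\,d\Theta_j(K).
\end{equation}
\end{pro}

\begin{proof}
Let $\omega_j(T)$ be the integral in \eqref{capformula}, for $0\le j\le n$, and let $\pi$ be the orthogonal projection to $e^\perp$. Fix $t>0$. The interior of $\pi(K_t)$ is
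\[
\Omega_t=L'\oplus\operatorname{int}(D+tW_U).
\]
The line parallel to $e$ through a point of $\Omega_t$ meets the interior of $K_t$. It meets $K_t$ in a half-line, since $K_t$ contains no line, and at the endpoint the normal satisfies $\langle u,e\rangle<0$. Conversely, every point of $\partial K_t$ with $\langle u,e\rangle<0$ is such an endpoint. So $\pi$ maps this part of $\partial K_t$ bijectively onto $\Omega_t$, with Jacobian $|\langle u,e\rangle|$.

By \eqref{steinerformula}, the sum $\sum_jt^j\omega_j(T)$ is therefore the volume of
\[
\{\pi(x+t\phi(u)):\ (x,u)\in N(K),\ \langle u,e\rangle<0,\ |x'|\le T\}.
\]
With $R=\max|\phi|$, this set lies between $\{y\in\Omega_t:|y'|\le T-tR\}$ and $\{y\in\Omega_t:|y'|\le T+tR\}$. Since $w(T\pm tR)/w(T)\to1$, we get
\[
\lim_{T\to\infty}\sum_{j=0}^nt^j\,\frac{\omega_j(T)}{w(T)}=\vol_m(D+tW_U).
\]
This holds for every $t>0$, so the coefficients converge.
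\end{proof}

\section{Proofs of the main results}\label{proofs}

In this section we play \eqref{capformula} against \eqref{minkowski} to rule out caps, and then deduce the results of Section \ref{intro}.

Fix $0\le s<r\le n$ and $0<a\le b$. Call a nonempty closed convex set $K$ \emph{pinched} if
\begin{equation}\label{pinched}
\Theta_s(K)\neq0\qquad\text{and}\qquad a\,\Theta_s(K)\le\Theta_r(K)\le b\,\Theta_s(K).
\end{equation}
The two inequalities pass to limits by Proposition \ref{steiner}. To keep $\Theta_s\ne0$ in a limit, we use Corollary \ref{nonzero} together with the following observation:
\begin{equation}\label{limit}
\text{if $K_i\to K$ and $\sup_i\rho_k(K_i)<\infty$, then $\dim\lin K<k$.}
\end{equation}
Indeed, otherwise $K$ contains arbitrarily large regular $k$-simplices. Approximating their vertices by points of $K_i$ gives simplices in $K_i$ that contain arbitrarily large $k$-discs.

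\begin{thm}\label{general}
Assume \eqref{threshold}, and let $K\subset\R^{n+1}$ be pinched. Then
\begin{enumerate}
\item $K=L\oplus D$, where $L=\lin K$, $\dim L\le n-r$, and $D\subset L^\perp$ is compact;
\item $\diam D\le C(F,a,b)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
Since $\Theta_r(K)\ne0$, Corollary \ref{nonzero} gives $\dim L\le n-r$. We prove that $D$ is compact by induction on $n\ge r$, for all $W$ at once. Because $b\ge a$, condition \eqref{threshold} remains true when $n$ is decreased.

If $L\ne\{0\}$, then $D$ is pinched in $L^\perp$ by Lemma \ref{cylinder}, and it contains no line. It is then compact by the induction hypothesis. This case does not occur when $n=r$.

It remains to exclude an unbounded pinched set $K$ that contains no line. We may assume that $0\in K$. By Lemma \ref{growth} and \eqref{pinched},
\[
V_{n-s}(K\cap B_T)\le C\,V_{n-r}(K\cap B_T)
\]
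for large $T$. By \eqref{john}, the product $\rho_{n-r+1}\cdots\rho_{n-s}$ of the radii of $K\cap B_T$ is bounded independently of $T$. Its last factor is the smallest, so $\rho_{n-s}(K)<\infty$.

Choose $e$ and $K^\infty$ as in Section \ref{parallel}. By \eqref{limit} and Corollary \ref{nonzero},
\[
\dim\lin K^\infty<n-s\le\dim K\le\dim K^\infty .
\]
Hence $\Theta_s(K^\infty)\neq0$, and $K^\infty$ is pinched. As it contains a line, the case already treated gives
\[
K^\infty=\R e\oplus L'\oplus D',
\]
where $D'$ is a compact pinched set in a subspace of dimension $m$, and $r<m\le n$. Write $v_j=v_j(D')$. The upper bound in \eqref{pinched} for $K$, together with Proposition \ref{cap}, gives
\begin{equation}\label{upper}
v_r\le b\,v_s .
\end{equation}
Translate $D'$ so that it contains $0$. Then $\langle x,u\rangle\ge0$ on $N(D')$, and the lower bound in \eqref{pinched} for $D'$, together with \eqref{minkowski}, gives
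\begin{equation}\label{lower}
(m-r)\,v_r\ge a\,(m-s)\,v_s .
\end{equation}
By Corollary \ref{nonzero} we have $\dim D'\ge m-1-s\ge m-r$. So $v_r>0$, and then $v_s>0$ by \eqref{upper}. Now \eqref{upper} and \eqref{lower} yield $(m-r)b\ge(m-s)a$. Adding $(n-m)b\ge(n-m)a$, we contradict \eqref{threshold}.
\end{proof}

\begin{proof}[Proof of (2)]
All constants in this proof depend only on $F$, $a$ and $b$. Let $K=L\oplus D$ be pinched, and let $m=\dim L^\perp>r$. By \eqref{minkowski} and \eqref{pinched}, we have $v_{r+1}(D)\asymp v_{s+1}(D)$ and $v_r(D)\asymp v_s(D)$. These four numbers are positive, since $\dim D\ge m-1-s$. By \eqref{john}, the radii of $D$ satisfy
\[
\rho_{m-r}\cdots\rho_{m-s-1}\asymp1\asymp\rho_{m-r+1}\cdots\rho_{m-s}.
\]
Dividing, we find $\rho_{m-r}\asymp\rho_{m-s}$, so all the radii in these products are comparable with $1$. Hence there is a constant $\delta\in(0,1]$ such that every pinched set satisfies
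\begin{equation}\label{radii}
\rho_{n-s}(K)>\delta,\qquad\rho_{n+1-r}(K)\le1/\delta .
\end{equation}
For the second inequality, note that a disc of dimension $n+1-r$ meets the translate of $L^\perp$ through its center in a disc of dimension at least $m-r$.

We argue by downward induction on $\ell=\dim L$. Suppose that $\diam D\le R_0$ for all pinched sets with $\dim L>\ell$. For $\ell=n-r$ there are no such sets, and we take $R_0=0$. For $z\in K$ put
\[
\psi(K,z)=V_{n-s}\big((K-z)\cap B_{R_0+1}\big).
\]
This function is continuous on the set of pairs $(K,z)$ with $z\in K$. Let $\eta$ be the volume of an $(n-s)$-disc of radius $\delta$. By \eqref{radii}, every pinched set has a point $z\in D$ with $\psi(K,z)\ge\eta$. If $\dim L>\ell$, then $\psi(K,z)\ge\eta$ for every $z\in K$.

Suppose that $K_i=L_i\oplus D_i$ are pinched, with $\dim L_i=\ell$ and $\diam D_i\to\infty$. Let $x_i$ be an endpoint of a diameter of $D_i$, and let $e_i$ be the unit vector pointing from $x_i$ along that diameter. Then
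\begin{equation}\label{halfspace}
K_i-x_i\subset\{y:\langle y,e_i\rangle\ge0\}.
\end{equation}
If $\psi(K_i,x_i)\ge\eta/2$, put $z_i=x_i$. Otherwise choose $z_i\in D_i$ with $\psi(K_i,z_i)=\eta/2$. After passing to a subsequence, $K_i-z_i\to K_*$ and $e_i\to e_*$, and the subspaces $L_i$ converge.

We have $\psi(K_*,0)\ge\eta/2$, so $\dim K_*\ge n-s$. By \eqref{limit} and \eqref{radii}, $\dim\lin K_*\le n-r$. Thus $K_*$ is pinched, and by (1) its recession cone is the subspace $\lin K_*$. This cone contains $\lim L_i$. Since $\diam D_i\to\infty$, it also contains a ray orthogonal to $\lim L_i$. So $\dim\lin K_*>\ell$, and consequently $\psi(K_*,0)\ge\eta$.

It follows that $z_i=x_i$ for large $i$. Then $K_*$ contains the ray $\R^+e_*$, and hence the line $\R e_*$. This contradicts \eqref{halfspace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The set $K$ is pinched by Proposition \ref{steiner}, so only the sharpness remains to be shown. Let $r<n$, and consider
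\[
P=\{(y,z)\in\R^n\times\R:\ |y|<1,\ z\ge(1-|y|^2)^{-1}\}.
\]
This smooth convex set is unbounded and contains no line. The $n-1$ principal curvatures of $\partial P$ along the orbits of the rotation group are bounded below by a positive constant. By \eqref{compare} and \eqref{translation}, the smooth convex set $\varepsilon P+W$ has $n-1$ anisotropic principal curvatures in $[1-C\varepsilon,1]$, and the remaining one in $[0,1]$.

At $(1,\dots,1,\lambda)$, the quotient $\sigma_r/\sigma_s$ is a fractional linear function of $\lambda\in[0,1]$ with positive denominator. So it lies between its endpoint values
\[
\binom{n-1}{r}\Big/\binom{n-1}{s}\qquad\text{and}\qquad\binom nr\Big/\binom ns ,
\]
whose ratio is $(n-s)/(n-r)$. If $b/a$ exceeds this number, then for small $\varepsilon$ a dilate of $\varepsilon P+W$ satisfies $a\le\sigma_r/\sigma_s\le b$, and it violates the first conclusion. For the second conclusion, replace $P$ by the ellipsoid with semi-axes $1,\dots,1,T$. The curvature bounds are uniform in $T\ge1$, while the diameter tends to infinity with $T$.
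\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Ricci eigenvalues are $\kappa_i(H-\kappa_i)$, where $H=\sum\kappa_i$. If $\kappa_1>0>\kappa_n$ at some point, then $\kappa_1\le H\le\kappa_n$, which is absurd. So $d\nu$ is semidefinite everywhere. It never vanishes, because $\sigma_r\ne0$, and hence its sign is the same on all of $M$. Replacing $x$ by $-x$ while keeping $\nu$ changes $S_F$ into $-S_F$. We may therefore assume that $d\nu\ge0$ and $\sigma_r=c\,\sigma_s$ with $c>0$.

Suppose first that $d\nu$ has rank one everywhere. Then $r=1$, $s=0$, and $M$ is flat. A complete flat hypersurface is a cylinder over a complete curve $\gamma$ in a $2$-plane $U$ \cite{HN}. If $\phi_U$ is the $U$-component of $\phi$, the equation $\sigma_1=c$ reads $d(\phi_U\circ\nu)=c\,d\gamma$. So $\gamma$ covers a translate of $c^{-1}\partial W_U$, and $x(M)$ is a Wulff cylinder.

Otherwise the sectional curvature is nonnegative and not identically zero. By Sacksteder's theorem \cite{Sa}, a complete hypersurface with this property is embedded as the boundary of a closed convex set $K$. Theorem \ref{gap} with $a=b=c$ gives $K=L\oplus D$, where $D$ is a smooth convex body in $U=L^\perp$ and $m=\dim U>r$. By Lemma \ref{cylinder}, $\sigma_r=c\,\sigma_s>0$ on $\partial D$, with respect to $W_U$. It suffices to show that $D$ is homothetic to $W_U$.

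For $s=0$ this is the theorem of \cite{HLMG}: a closed embedded hypersurface with constant $\sigma_r$ is homothetic to the Wulff shape. For $s\ge1$ we use the standard integral argument (cf.\ \cite{HL}). Put $H_j=\sigma_j/\binom{m-1}{j}$, so that $H_r=c'H_s$ with $c'>0$, and $H_j>0$ for $j\le r$. By \eqref{minkowski},
\[
\int_{\partial D}F(\nu)\,(H_{r-1}-c'H_{s-1})\,dA=\int_{\partial D}\langle x,\nu\rangle\,(H_r-c'H_s)\,dA=0 .
\]
Newton's inequalities give $H_r/H_{r-1}\le H_s/H_{s-1}$, with equality only where all the $\lambda_i$ coincide. The first integrand is thus nonnegative, so it vanishes. Hence all the $\lambda_i$ equal the constant $\lambda=(c')^{1/(r-s)}$. Then $\phi_U\circ\nu-\lambda x$ is constant on $\partial D$, and $D$ is a translate of $\lambda^{-1}W_U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KOcor}]
As above, we may assume that $\sigma_1=c>0$. The eigenvalues in question are $\lambda_i(c-\lambda_i)$. If they are nonnegative, then all $\lambda_i\ge0$, and Theorem \ref{main} applies.

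If they are nonpositive, we argue as in \cite{SX,GMT}. Every positive $\lambda_i$ is at least $c$, so by \eqref{compare} every positive $\kappa_i$ is at least $c/\beta$. The principal curvature theorem of \cite{SX} says that if a complete oriented hypersurface has principal curvatures of both signs, then the positive ones have infimum $0$. Hence no $\kappa_i$ is negative, and Theorem \ref{main} applies again.
\end{proof}

\begin{rem}
For $s=0$ the classification also holds without smoothness. Let $K\subsetneq\R^{n+1}$ be a closed convex set with interior points such that $\Theta_r(K)=c\,\Theta_0(K)$ for some $c>0$. By Theorem \ref{general} and Lemma \ref{cylinder}, $K=L\oplus D$, where $D$ is a convex body satisfying the same equation. Such a body is homothetic to $W_{L^\perp}$, by \cite[Theorem 1.2]{ALWX} or, in the plane, by Minkowski's uniqueness theorem. Therefore $\partial K$ is a Wulff cylinder.
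\end{rem}

\end{document}
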